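\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,hyperref,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Sampling and interpolation on the sphere]{A short proof of the Marzo--Pridhnani conditions for sampling and interpolation on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Marzo and Pridhnani on interpolating and Marcinkiewicz-Zygmund arrays in $\Sph^d$, with the same constants and for all $1\le p\le\infty$. Multiplication by the square of a reproducing kernel reduces each theorem to an elementary estimate in the uniform norm.
\end{abstract}

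\maketitle

\section{Introduction}

Let $\sigma$ be the surface measure on $\Sph^d$, $d\ge1$, normalized to have mass one, and let $\|\cdot\|_p$ be the norm of $L^p(\sigma)$. We write $d(x,y)$ for the geodesic distance and $B(x,r)$ for the open cap of center $x$ and radius $r$.

The space $\mathcal H_l$ of spherical harmonics of degree $l$ is the eigenspace of $-\Delta$ with eigenvalue $l(l+d-1)$. The sum $\Pi_n=\mathcal H_0\oplus\dots\oplus\mathcal H_n$ consists of the restrictions to $\Sph^d$ of the polynomials of degree at most $n$, and its dimension $\pi_n$ is comparable to $(n+1)^d$. By the Funk-Hecke formula, an integral operator whose kernel is a bounded function of $d(x,y)$ maps each $\mathcal H_l$ into itself; see \cite[Chapter 1]{DX13} for these facts. On a great circle, an element of $\Pi_n$ is a trigonometric polynomial $T$ of degree at most $n$, and so it satisfies Bernstein's inequality $\|T'\|_\infty\le n\|T\|_\infty$.

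The reproducing kernel $K_n$ of $\Pi_n$ is real and symmetric. Rotation invariance gives $\int K_n(x,y)^2\,d\sigma(y)=K_n(x,x)=\pi_n$, and then $|K_n|\le\pi_n$ by Cauchy-Schwarz. Hence
\begin{equation}\label{nik}
\|R\|_\infty\le\pi_n\|R\|_1,\qquad R\in\Pi_n,
\end{equation}
and the \emph{peak polynomials of order $m$}, $P_x(y)=K_m(x,y)^2/\pi_m^2$, satisfy
\begin{equation}\label{peak}
P_x\in\Pi_{2m},\qquad 0\le P_x\le P_x(x)=1,\qquad P_x(y)=P_y(x),\qquad \int P_x\,d\sigma=\frac1{\pi_m}.
\end{equation}
Nothing else about the kernel will be needed.

An \emph{array} is a sequence $\Z=\{\Z(L)\}_{L\ge1}$ of finite subsets of $\Sph^d$. (We leave out the trivial degree $L=0$.)

\begin{definition}
For $1\le p<\infty$, the array $\Z$ is $L^p$-Marcinkiewicz-Zygmund ($L^p$-MZ) if there is a constant $C$ such that
\begin{equation}\label{MZ}
\frac{C^{-1}}{\pi_L}\sum_{z\in\Z(L)}|Q(z)|^p\le\|Q\|_p^p\le\frac{C}{\pi_L}\sum_{z\in\Z(L)}|Q(z)|^p,\qquad Q\in\Pi_L,\ L\ge1.
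\end{equation}
For $p=\infty$ the requirement is $\|Q\|_\infty\le C\max_{\Z(L)}|Q|$.
\end{definition}

\begin{definition}
The array $\Z$ is $L^p$-interpolating if, whenever the data $(c_{L,z})_{z\in\Z(L)}$ satisfy $\sup_L\pi_L^{-1}\sum_z|c_{L,z}|^p<\infty$ (are bounded, if $p=\infty$), there are $Q_L\in\Pi_L$ with $Q_L(z)=c_{L,z}$ on $\Z(L)$ and $\sup_L\|Q_L\|_p<\infty$.
\end{definition}

By linear algebra, these properties force $\#\Z(L)\ge\pi_L$ and $\#\Z(L)\le\pi_L$, respectively.

\begin{definition}
A finite set $X\subset\Sph^d$ has mesh norm $\rho(X)=\max_{x\in\Sph^d}d(x,X)$ and separation radius $\delta(X)=\inf\{d(z,w):z,w\in X,\ z\ne w\}$. An array is uniformly separated if $\inf_L L\,\delta(\Z(L))>0$.
\end{definition}

\subsection{Main results}

Put $\lambda=(d-2)/2$ and let $j_\lambda$ be the first positive zero of the Bessel function $J_\lambda$. We prove both main theorems of Marzo and Pridhnani \cite{MP13}.

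\begin{theorem}\label{thm-int}
Suppose that $\theta>2j_\lambda$ and that $\delta(\Z(L))>\theta/L$ for every $L$. Then $\Z$ is $L^p$-interpolating for all $1\le p\le\infty$.
\end{theorem}

\begin{theorem}\label{thm-MZ}
A uniformly separated array $\Z$ is $L^p$-MZ for all $1\le p\le\infty$ under either of the following hypotheses:
\begin{enumerate}
\item[(a)] $\sup_L L\,\rho(\Z(L))<\pi/2$;
\item[(b)] $d\ge2$ and $\rho(\Z(L))<\pi/(2L)$ for every $L$.
\end{enumerate}
\end{theorem}

The result proved in \cite{MP13} is case (a), a hypothesis that is assumed explicitly in the last step of that proof. The statement printed there asks only that $\rho(\Z(L))<\pi/(2L)$ for each $L$. Read literally it is false for $d=1$, as we show by examples, and case (b) establishes it in all other dimensions.

In \cite{MP13}, Theorem \ref{thm-int} is obtained from an Ingham-type kernel, bounds for Gegenbauer polynomials and an eigenvalue estimate for caps \cite{BCG83}. Theorem \ref{thm-MZ} is obtained from weak limits, the Paley-Wiener theorem and a uniqueness theorem of Beurling \cite{Beu89}. Both proofs then quote results of \cite{Mar07}, to change the exponent and to bound sums over separated points. The proofs of Theorems \ref{thm-int} and \ref{thm-MZ}(a) below quote only the textbook facts listed above.

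Most of the underlying ideas are known. Placing Dirichlet eigenfunctions on disjoint balls comes from Ingham's method \cite{Ing36,BKL99}, and we use it in the spirit of the concentration argument of Olevskii and Ulanovskii \cite{OU10,OU12}. Transplanting the Euclidean eigenfunction is Cheng's comparison argument \cite{Che75}. Lemma \ref{lip} is the classical Bernstein-Szeg\H{o} inequality. It was applied to norming sets on $\Sph^2$ in \cite{LSV16,Via18}, and the analogous one-variable estimate gives Beurling's theorem in \cite[Section 4]{OU12}. Changing the exponent by means of a peak function of small degree appears in \cite{OS07}, \cite{Mar07} and \cite[Theorem 2.1]{OU12}.

The simplification here lies in working in the uniform norm from the start. We construct bounded Lagrange polynomials directly, with no Riesz sequence in between, and we pass to $L^p$ using only \eqref{nik} and \eqref{peak}, with no decay estimate for any kernel. We have not found case (b) proved elsewhere.

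\subsection{Outline of the paper}

Section 2 contains the proof of Theorem \ref{thm-int} and Section 3 that of Theorem \ref{thm-MZ}(a). This completes the new proof of everything established in \cite{MP13}. Section 4 is a complement, devoted to case (b) and to the examples on the circle.

The constants implied by $\lesssim$ and $\simeq$ may depend on $d$, $p$ and the array, but not on $L$. We note that $\pi_m\simeq\pi_L$ for all $L\ge1$ when $m=\lfloor\varepsilon L\rfloor$ and $\varepsilon>0$ is fixed.

\section{The condition for interpolation}

We interpolate with Lagrange polynomials of degree slightly below $L$, and spend the remaining degree on peak polynomials. Two lemmas are needed. The second is a known inequality of Plancherel-P\'olya type \cite{Mar07}, of which we give a short proof.

\begin{lemma}\label{lagrange}
Let $n\ge0$ and $0<\tau<1$, and let $X\subset\Sph^d$ satisfy $\delta(X)\ge\frac{2j_\lambda}{\tau(n+1)}$. For each $z\in X$ there is $\ell_z\in\Pi_n$ with
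\[
\ell_z(z)=1,\qquad \ell_z=0\ \text{ on }X\setminus\{z\},\qquad \|\ell_z\|_\infty\le(1-\tau^2)^{-1/2}.
\]
\end{lemma}

\begin{lemma}\label{upper}
If $\Z$ is uniformly separated and $1\le p<\infty$, then
\[
\sum_{z\in\Z(L)}|Q(z)|^p\lesssim\pi_L\|Q\|_p^p,\qquad Q\in\Pi_L.
\]
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm-int}]
Fix $0<\varepsilon<1/2$ so small that $\tau=2j_\lambda/((1-2\varepsilon)\theta)<1$, and put $m=\lfloor\varepsilon L\rfloor$. Lemma \ref{lagrange} applies to $X=\Z(L)$ with $n=L-2m\ge(1-2\varepsilon)L$. Given data $(c_z)_{z\in\Z(L)}$, use the peak polynomials of order $m$ to form
\[
Q=\sum_{z\in\Z(L)}c_z\,\ell_z\,P_z\in\Pi_L .
\]
Then $Q(z)=c_z$ on $\Z(L)$ and $|Q|\lesssim\sum_z|c_z|P_z$. By Lemma \ref{upper} with $p=1$,
\[
\sum_zP_z(x)=\sum_zP_x(z)\lesssim\pi_L\|P_x\|_1=\pi_L/\pi_m\lesssim1,\qquad x\in\Sph^d.
\]
Thus $\|Q\|_\infty\lesssim\max_z|c_z|$. For $p<\infty$, H\"older's inequality gives $|Q|^p\lesssim\sum_z|c_z|^pP_z$, and integration yields $\|Q\|_p^p\lesssim\pi_L^{-1}\sum_z|c_z|^p$.
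\end{proof}

\begin{proof}[Proof of Lemma \ref{lagrange}]
Put $k=\tau(n+1)$ and $r=j_\lambda/k$. The caps $B(z,r)$, $z\in X$, are disjoint. If $X$ is a single point we take $\ell_z=1$, so we may assume that $r\le\pi/2$.

The function $u(t)=t^{-\lambda}J_\lambda(kt)$ extends to a smooth even function, positive on $[0,r)$ and zero at $r$. Bessel's equation reads $(t^{d-1}u')'=-k^2t^{d-1}u$, so $u'\le0$ on $[0,r]$. Since $\cot t\le1/t$,
\[
u''+(d-1)\cot t\;u'\ \ge\ u''+\frac{d-1}{t}\,u'=-k^2u,\qquad 0<t<r.
\]
The left side is the spherical Laplacian in polar coordinates. Let $\phi_x$ equal $c\,u(d(x,\cdot))$ on $B(x,r)$ and zero elsewhere, with $c>0$ chosen so that $\|\phi_x\|_2=1$. This function is Lipschitz, and Green's formula on the cap gives $\|\nabla\phi_x\|_2^2=-\int_{B(x,r)}\phi_x\Delta\phi_x\,d\sigma\le k^2$.

Let $f=\sum_{w\in X}a_w\phi_w$. The caps being disjoint, $\|f\|_2^2=\sum_w|a_w|^2$ and $\|\nabla f\|_2\le k\|f\|_2$. Let $S$ be the orthogonal projection onto $\Pi_n$. On the orthogonal complement of $\Pi_n$ the eigenvalues of $-\Delta$ are at least $(n+1)^2$. Therefore $\|f-Sf\|_2\le\|\nabla f\|_2/(n+1)\le\tau\|f\|_2$, that is,
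\begin{equation}\label{conc}
\|Sf\|_2^2\ge(1-\tau^2)\sum_{w\in X}|a_w|^2 .
\end{equation}

Now fix $z\in X$, and let $h\in\Pi_n$ be the component of $S\phi_z$ orthogonal to all the $S\phi_w$ with $w\in X\setminus\{z\}$. It has the form $Sf$ with $a_z=1$, so $\|h\|_2^2\ge1-\tau^2$ by \eqref{conc}. Set
\[
\ell_z(x)=\|h\|_2^{-2}\int h\,\phi_x\,d\sigma=\|h\|_2^{-2}\int h\,S\phi_x\,d\sigma .
\]
The first expression shows that $\ell_z\in\Pi_n$, by Funk-Hecke, and that $|\ell_z|\le\|h\|_2^{-1}$, by Cauchy-Schwarz. The second shows that $\ell_z$ takes the required values on $X$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{upper}]
Choose $0<c\le1/4$, independent of $L$, so that the caps $B_z=B(z,c/L)$, $z\in\Z(L)$, are disjoint. We use the peak polynomials of order $L$. For $x\in B_z$, Bernstein's inequality gives $P_x(z)\ge1-2L\,d(x,z)\ge1/2$, so by \eqref{nik}
\[
|Q(z)|\le2\|QP_x\|_\infty\le2\pi_{3L}\int|Q|\,P_x\,d\sigma .
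\]
As $\pi_{3L}\simeq\pi_L$ and $\pi_LP_x\,d\sigma$ is a probability measure, Jensen's inequality gives
\[
|Q(z)|^p\lesssim\int|Q(y)|^p\,\pi_LP_y(x)\,d\sigma(y),\qquad x\in B_z.
\]
Integrate over $x\in B_z$ and sum over $z$. By \eqref{peak} the result is $\sum_z\sigma(B_z)|Q(z)|^p\lesssim\|Q\|_p^p$, and $\sigma(B_z)\simeq1/\pi_L$.
\end{proof}

\section{The condition for sampling}

This time we work with degrees slightly above $L$. The estimate in the uniform norm comes from counting zeros on a great circle.

\begin{lemma}\label{lip}
If $n\ge1$ and $R\in\Pi_n$ is real with $\|R\|_\infty\le1$, then
\begin{equation}\label{arccos}
|\arccos R(x)-\arccos R(y)|\le n\,d(x,y),\qquad x,y\in\Sph^d.
\end{equation}
Consequently, if $n\rho(X)<\pi/2$, then every $R\in\Pi_n$ satisfies
\begin{equation}\label{cos}
\max_X|R|\ge\cos(n\rho(X))\,\|R\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{arccos} we may assume, by continuity, that $\|R\|_\infty<1$. Let $T(t)$ be the restriction of $R$ to a great circle that leaves $x$ at $t=0$ and reaches $y$ at $t=d(x,y)$, and put $a=\arccos T(0)\in(0,\pi)$. The trigonometric polynomial $D(t)=T(t)-\cos(a+nt)$ alternates strictly in sign at the points $t_l=(l\pi-a)/n$. It has at most $2n$ zeros in a period, hence exactly one in each interval $(t_l,t_{l+1})$. In $(t_0,t_1)$ this zero is $t=0$, and $D(t_1)>0$. So $D\ge0$ on $[0,t_1]$, which means that $\arccos T(t)\le a+nt$ there. The same inequality is trivial for $t>t_1$. Exchanging $x$ and $y$ gives \eqref{arccos}.

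For \eqref{cos}, normalize so that $R(x)=\|R\|_\infty=1$ at some $x$, and apply \eqref{arccos} to $\operatorname{Re}R$ with $y$ a point of $X$ nearest to $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-MZ}(a)]
Let $\eta=\sup_LL\rho(\Z(L))$, and fix $\varepsilon>0$ with $(1+2\varepsilon)\eta<\pi/2$. By \eqref{cos}, with $A=1/\cos((1+2\varepsilon)\eta)$ we have
\begin{equation}\label{norming}
\|R\|_\infty\le A\max_{\Z(L)}|R|\qquad\text{for all $L\ge1$ and $R\in\Pi_{L+2m}$, where $m=\lfloor\varepsilon L\rfloor$.}
\end{equation}
This contains the case $p=\infty$. For $p<\infty$ and $Q\in\Pi_L$, apply \eqref{norming} to $R=QP_x$, with $P_x$ of order $m$. Since $P_x(x)=1$ and $P_x(z)^p\le P_z(x)$,
\[
|Q(x)|^p\le A^p\max_{z\in\Z(L)}|Q(z)P_x(z)|^p\le A^p\sum_{z\in\Z(L)}|Q(z)|^pP_z(x).
\]
Integrating in $x$ we get $\|Q\|_p^p\le A^p\pi_m^{-1}\sum_z|Q(z)|^p$, which is the right inequality in \eqref{MZ}. The left one is Lemma \ref{upper}.
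\end{proof}

\section{The borderline mesh norm}

We now suppose only that $\rho(\Z(L))<\pi/(2L)$ for each $L$. On the circle this is not sufficient. Let $\Z(L)$ consist of the angles $k(\pi/L-L^{-3})$, $0\le k<2L$, together with $-\pi/(2L)$. All the gaps lie in $[\pi/(2L),\pi/L)$. The polynomial $Q(t)=\sin Lt$ has modulus at most $2/L$ at all these points but the last. Hence $\sum_z|Q(z)|^p$ stays bounded while $\pi_L\|Q\|_p^p\simeq L$, and \eqref{MZ} fails for every $p<\infty$. For $p=\infty$ take $2L+1$ equally spaced points, whose Lebesgue constants grow like $\log L$.

For $d\ge2$ we use Beurling's method of weak limits, as \cite{MP13} does in case (a). The additional point is that a separated set has only countably many deepest holes, whereas an extremal function would produce a whole sphere of them.

\begin{proof}[Proof of Theorem \ref{thm-MZ}(b)]
By the preceding proof it is enough to obtain \eqref{norming} for some $\varepsilon,A>0$. Suppose that it fails for $\varepsilon=1/k$ and $A=k$, for every $k$. We get degrees $L_k$ and $n_k=L_k+2\lfloor L_k/k\rfloor$, and $R_k\in\Pi_{n_k}$ with $\|R_k\|_\infty=1$ and $|R_k|<1/k$ on $\Z(L_k)$. By \eqref{cos}, no value of $L_k$ occurs infinitely often. So $L_k\to\infty$ and $n_k/L_k\to1$. After multiplying by a constant, taking the real part and rotating $R_k$ together with $\Z(L_k)$, we may assume that $R_k$ is real and equals $1$ at the north pole.

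Define $E_k:\R^d\to\Sph^d$ by $E_k(te)=(e\sin(t/n_k),\cos(t/n_k))$ for $|e|=1$. Then $n_k\,d(E_kx,E_ky)$ is at most $|x-y|$, and tends to $|x-y|$ uniformly on bounded sets. Put $f_k=R_k\circ E_k$. By \eqref{arccos}, $\arccos f_k$ is $1$-Lipschitz. Along a subsequence, $f_k$ converges locally uniformly to a function $f$, and $\dist(\cdot,E_k^{-1}\Z(L_k))$ converges locally uniformly to $\dist(\cdot,\Lambda)$ for a closed set $\Lambda\subset\R^d$. This set is uniformly discrete, and
\[
\dist(\cdot,\Lambda)\le\pi/2,\qquad f(0)=1,\qquad f=0\text{ on }\Lambda,\qquad\arccos f\text{ is $1$-Lipschitz}.
\]

Call $x$ a \emph{hole} if $\dist(x,\Lambda)=\pi/2$. Every point where $|f|=1$ is a hole. At a hole $x$, the vectors $w-x$ with $w\in\Lambda$ and $|w-x|=\pi/2$ span $\R^d$, since otherwise a small displacement orthogonal to them would increase the distance to $\Lambda$. Thus $x$ lies on $d$ spheres of radius $\pi/2$ with affinely independent centers in $\Lambda$. Such spheres have at most two common points, so the set of holes is countable.

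For $|e|=1$, the function $g(t)=f_k(te)$ is a combination of exponentials of frequencies $\omega\in[-1,1]$, and $g(0)=1$. The Fourier series $\omega^2=\frac13+\frac2{\pi^2}\sum_{l\ne0}(-1)^ll^{-2}\exp(il\pi\omega)$ therefore gives the Riesz-type formula
\[
1+g''(0)=\frac2{\pi^2}\sum_{l\ne0}\frac{1-(-1)^lg(l\pi)}{l^2}.
\]
The left side is the value at $e$ of the quadratic form $v\mapsto|v|^2+\partial_v^2f_k(0)$. By Bernstein's inequality all derivatives of $g$ are bounded by $1$, so $f_k(te)\to f(te)$ together with all derivatives in $t$. In the limit we obtain a quadratic form $q$ such that, for $|e|=1$,
\begin{equation}\label{form}
q(e)=1+\frac{d^2}{dt^2}f(te)\Big|_{t=0}=\frac2{\pi^2}\sum_{l\ne0}\frac{1-(-1)^lf(l\pi e)}{l^2}\ge0 .
\end{equation}

If $\frac\pi2e\in\Lambda$, the Lipschitz condition forces $f(te)=\cos t$ for $0\le t\le\pi/2$, so $q(e)=0$. These vectors $e$ span $\R^d$, because $0$ is a hole. Since $q$ is positive semidefinite, it vanishes identically. The terms of the series in \eqref{form} are nonnegative, so $f(\pi e)=-1$ for every unit vector $e$. Then every point of the sphere $|x|=\pi$ is a hole, which for $d\ge2$ contradicts countability.
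\end{proof}

\end{document}
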